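\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\barz}{{\bar z}}
\newcommand{\barQ}{\overline{Q}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Painlev\'e property of the reductions of Lax equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Ablowitz--Ramani--Segur conjecture for equations with a matrix Lax
representation whose exponents at the poles are prescribed: every
noncharacteristic reduction to ordinary differential equations has the
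Painlev\'e property. The number and orders of the poles and the number of
independent variables are arbitrary, the leading terms may be degenerate, and
the spectral parameter may be variable. No boundary condition is imposed on the
solution. We also show that, near a generic point, every flat connection
rational in a constant spectral parameter is gauge equivalent to a pullback of
one of this kind. The results apply to the Gauss--Codazzi equations of
isothermic surfaces and of surfaces with harmonic inverse mean curvature.
\end{abstract}

\noindent MSC: 34M55, 37K10, 35A20, 53A05.

\tableofcontents

\section{Introduction}

In a conformal coordinate $z=x+iy$, a surface in a space form of curvature
$-c^2$ is described by its metric $e^u\,\D z\,\D\barz$, its mean curvature $H$
and its Hopf differential $Q\,\D z^2$. These obey the Gauss--Codazzi equations
\begin{equation}
u_{z\barz}+\tfrac12(H^2-c^2)e^u-2Q\barQ e^{-u}=0,\qquad
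Q_\barz=\tfrac12H_ze^u,\qquad \barQ_z=\tfrac12H_\barz e^u .
\label{eqGC}
\end{equation}
For $c=0$ they express the compatibility of $\D\Psi=(U\D z+V\D\barz)\Psi$, where
\begin{equation}
U=\begin{pmatrix}u_z/4&-Qe^{-u/2}\\ He^{u/2}/2&-u_z/4\end{pmatrix},\qquad
V=\begin{pmatrix}-u_\barz/4&-He^{u/2}/2\\ \barQ e^{-u/2}&u_\barz/4\end{pmatrix}.
\label{eqUV}
\end{equation}
Throughout, all variables are complex, and $z,\barz$ are independent.

One more relation is needed to close (\ref{eqGC}). For the isothermic relation
$Q=\barQ$ \cite{CGS}, and for the relation $(1/H)_{z\barz}=0$ with $c=0$
\cite{B1994}, the resulting partial differential equations (PDEs) have a Lax
pair with a spectral parameter. Conte and Grundland \cite{CG} reduced the
isothermic system to ordinary differential equations (ODEs) by its Lie
symmetries and obtained the sixth Painlev\'e equation P6. The same equation
governs Bonnet surfaces and a reduction of the second system \cite{BEK,BE}.

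Such results illustrate a conjecture made by Ablowitz, Ramani and Segur (ARS)
\cite{ARS1,ARS2}:
\begin{quote}
every ODE obtained by an exact reduction of a PDE solvable by inverse scattering
has the Painlev\'e property, possibly after a change of variables.
\end{quote}
The Painlev\'e test for integrability rests on this conjecture. The difficulty
is that a solution of the reduced ODE is just a germ. It need not decay or be
periodic, so it has no scattering data in the usual sense. Nor is the reduction
assumed to lift to a symmetry of the Lax pair.

Our purpose is to prove the conjecture for matrix Lax pairs in general. We show
that a solution which is holomorphic along a noncharacteristic hypersurface
continues meromorphically to a neighbourhood \emph{whose size does not depend on
the solution} (Theorem~\ref{thPDE}). This is a nonlinear analogue of Zerner's
theorem for linear equations \cite{Zerner}, and the ARS statement follows from
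it (Theorem~\ref{thARS}). Both theorems assume that the exponents of the linear
problem at its poles are given functions, such as $\lambda x+\lambda^3t$.
Theorem~\ref{thAll} describes what happens without this assumption, when the
spectral parameter is constant.

Section~\ref{secPrevious} reviews the known cases. Section~\ref{secLax} contains
the definitions, the three theorems and their proofs. In section~\ref{secGC} we
return to (\ref{eqGC}), and find in particular that the fixed singularities of
P6 in \cite{CG} are the characteristics of the isothermic system.

\section{Previous results on the Painlev\'e property}
\label{secPrevious}

We use the Painlev\'e property in its strong form. A system of ODEs has it if
every local solution continues meromorphically along every path which avoids a
fixed discrete set. For a PDE the corresponding requirement, going back to
\cite{WTC,Ward}, is that a singularity carried by a noncharacteristic
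hypersurface be a pole. The formal Laurent series of \cite{WTC} test this
requirement but do not prove it, since they cannot detect essential
singularities \cite{Clarkson}.

\subsection{Special classes of solutions}

McLeod and Olver \cite{MO}, following \cite{ARS2}, proved meromorphy for
solutions given by a Gel'fand--Levitan equation with a suitable kernel.
Miwa \cite{Miwa} and Malgrange \cite{Malgrange} proved it for isomonodromic
deformations. This covers a reduction once it has been put in isomonodromic form.

\subsection{Special classes of equations}

Ward \cite{Ward} treated all local solutions of the self-dual Yang--Mills
equations, whose linear problem has no exponential singularity. For the
sine-Gordon equation and harmonic maps, each pole occurs in only one of the two
Lax operators, and local solutions are given by a Birkhoff factorization of data
on two characteristics \cite{Krichever,DPW}.

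The closest result to ours is due to Domrin \cite{Domrin}. It concerns pairs in
which one matrix is linear in $\lambda$ and the other is a polynomial of degree
at least two, with constant regular semisimple leading coefficients. He showed
that holomorphy in time forces a Gevrey estimate on formal scattering data, and
deduced that every local solution is meromorphic in the whole $x$-plane.
Applications to ODEs are given in \cite{DSS}.

\medskip
We keep Domrin's idea that local holomorphy can replace boundary conditions, and
Ward's use of a vector bundle built from Cauchy data. We also use three classical
tools: Levinson's integral equation \cite{Wasow}, the $\dbar$-dressing method
\cite{BC}, and the Malgrange--Sibuya correspondence between formal series and
sectorial data \cite{Sibuya}. The new step is Proposition~\ref{propLocal}. It
estimates the scattering data separately for each pair of exponents, so that
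multiple, ramified and unequally growing exponents are handled together.

\section{Lax equations and their reductions}
\label{secLax}

\subsection{Definitions}

Let $M$ be a connected complex manifold, with points $x$, and let
$\lambda\in\PP$ be the spectral parameter. All matrices are $n\times n$.
A \emph{Lax structure} on $M$ consists of the following data, which do not depend
on the solution.

\begin{enumerate}
\item[(a)] A nonsingular holomorphic foliation of $M\times\PP$. Its tangent
vectors are the directions in which the Lax operators differentiate, and from now
on $\D$ is the differential along its leaves. The structure is
\emph{isospectral} if the leaves are the sets $\lambda=\text{const}$.

\item[(b)] Disjoint graphs $Z_k=\{\lambda=\lambda_k(x)\}$, $k=1,\dots,p$, with
$p\ge1$, called the poles. Each has a reduced equation $\zeta=0$ in its
neighbourhood. Either $\D\zeta\equiv0$ (\emph{invariant} pole), or $\D\zeta$
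vanishes nowhere on $Z_k$ (\emph{transverse} pole).

\item[(c)] At each pole, an \emph{exponent}
\begin{equation}
a_k=\sum_i q_i(x,\zeta)\,\Pi_i(\zeta)
\label{eqExponent}
\end{equation}
and a constant matrix $\Lambda_k$ commuting with it. The $q_i$ are scalars and
the $\Pi_i$ are complementary projectors. They are holomorphic in $x$ and in some
root $\zeta^{1/r}$, apart from a pole at $\zeta=0$, and $a_k$ is single-valued in
$\zeta$. At an invariant pole, $\Lambda_k=0$. At a transverse pole, $r=1$, the
$\Pi_i$ are constant, and the leading coefficient of each $q_i-q_j$ having a pole
vanishes nowhere.
\end{enumerate}

A pair $(i,j)$ is \emph{active} if $\D(q_i-q_j)$ has a pole. At an invariant pole
we then write
\begin{equation}
\D(q_i-q_j)=\zeta^{-k_{ij}}\bigl(\omega_{ij}+o(1)\bigr),\qquad
k_{ij}>0,\qquad \omega_{ij}\not\equiv0 .
\end{equation}

A \emph{holomorphic solution} on an open set $\Omega\subset M$ consists of a
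matrix one-form $A$ along the leaves of $\Omega\times\PP$, holomorphic except for
poles on the $Z_k$, and of formal series
$g_k=\sum_{l\ge0}g_{k,l}(x)\zeta^l$ with holomorphic coefficients, such that
\begin{equation}
\D A=A\wedge A,\qquad
\D g_k=Ag_k-g_k\Bigl(\D a_k+\Lambda_k\frac{\D\zeta}{\zeta}\Bigr),\qquad
\det g_{k,0}\ne0,\qquad g_{1,0}=1 .
\label{eqSolution}
\end{equation}
In other words, $\D\Psi=A\Psi$ is compatible and has the formal solutions
$g_ke^{a_k}\zeta^{\Lambda_k}$. This is the usual description of soliton equations
by formal dressing \cite{ZS,DS}. The series need not converge, and the last
condition only fixes the $\lambda$-independent gauge. A solution is
\emph{meromorphic} if it is a holomorphic solution outside an analytic
hypersurface, along which $A$ and all the $g_{k,l}$ are meromorphic.

Let $t$ be a local coordinate function on $M$. Its level set through $x_*$ is
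\emph{noncharacteristic} at $x_*$ if, over $x_*$,
\begin{enumerate}
\item[(N1)] $\D t\neq0$ for every $\lambda\in\PP$;
\item[(N2)] $\D t\wedge\omega_{ij}\ne0$ for every active pair at an invariant pole;
\item[(N3)] $\D t\wedge\D\zeta\ne0$ at every transverse pole.
\end{enumerate}

Consider now a PDE on $M$ for a field $v$ with values in an affine algebraic
manifold $Y$. We call it a \emph{Lax equation} if there is a Lax structure with
the following two properties. First, a solution $v$ holomorphic near a
noncharacteristic hypersurface isomorphic to a polydisc gives a holomorphic
solution of (\ref{eqSolution}) near that hypersurface. Second, $v$ is a rational
function of finitely many $g_{k,l}$ and their derivatives, with coefficients
meromorphic on $M$. By (\ref{eqSolution}), the Laurent coefficients of $A$ are
such functions.

A \emph{reduction} of the PDE is a system of ODEs on a Riemann surface $\Sigma$
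whose local solutions $\varphi$ give solutions of the PDE by a formula
\begin{equation}
v(x)=F\bigl(x,\varphi(\xi(x))\bigr).
\label{eqReduction}
\end{equation}
Here $\xi:M\to\Sigma$ is a surjective submersion, and $F(x,\cdot)$ and its
inverse are polynomial maps of $Y$ with coefficients holomorphic in $x$. The
usual case is $v=\alpha(x)+\beta(x)\varphi(\xi)$. The reduction need not come
from a symmetry. It is \emph{noncharacteristic} if some level set of $\xi$ is
noncharacteristic at some point.

\subsection{Results}

\begin{theorem}\label{thPDE}
Fix a Lax structure. Let $S=\{t=0\}$ be noncharacteristic at $x_*\in S$, and let
$\Omega$ be a neighbourhood of $x_*$. There is a polydisc $W\subset\Omega$ centred
at $x_*$ with the following property. For every $t_0\in t(W)$, every solution
holomorphic near $\Omega\cap\{t=t_0\}$ continues to a meromorphic solution on $W$.

In particular, each branch of a multivalued holomorphic solution on
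$\Omega\setminus S$ is single-valued and meromorphic near $x_*$.
\end{theorem}

\begin{theorem}\label{thARS}
Every noncharacteristic reduction of a Lax equation has the Painlev\'e property.
More precisely, let $\Sigma_0$ be the set of values of $\xi$ whose level set is
characteristic at all its points. Then $\Sigma_0$ is closed and discrete, and
every local solution $\varphi$ continues meromorphically along every path in
$\Sigma\setminus\Sigma_0$.
\end{theorem}

\begin{theorem}\label{thAll}
Let $A(x,\lambda)$ be any matrix one-form, holomorphic in $x$ and rational in
$\lambda$ with poles at constant points, such that $\D A=A\wedge A$ for each
fixed $\lambda$. Near every point $x_0$ of a dense open set,
\begin{equation}
G^{-1}AG-G^{-1}\D G=\tau^*\widetilde A .
\end{equation}
Here $G(x,\lambda)$ is rational in $\lambda$, $\tau$ is a holomorphic map into some
$\CC^N$ with $\tau(x_0)=0$, and $\widetilde A$ is a solution of an isospectral Lax
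structure on $\CC^N$ whose exponents are linear in $\tau$. This solution is
holomorphic at $0$, and for some $\varepsilon>0$ it is meromorphic on the whole
domain
\begin{equation}
\{\tau:\ |c_{ij}(\tau)|<\varepsilon\ \text{ for all active pairs at all poles}\},
\label{eqHull}
\end{equation}
where $c_{ij}$ is the linear form with $\D c_{ij}=\omega_{ij}$.

If $A$ is already a holomorphic solution of an isospectral structure with
exponents linear in $x$, one can take any $x_0$, $G=1$ and $\tau=x-x_0$.
\end{theorem}

The hypotheses call for three comments.
\begin{enumerate}
\item Characteristic reductions must be excluded. For $c=0$, the cylinders
$u=0$, $H=2Q=2\barQ=\varphi(z+\barz)$ solve (\ref{eqGC}) for every $\varphi$, so
any ODE at all can be imposed on $\varphi$.

\item When the exponents depend on the solution, movable branching can occur, as
it does for the Harry Dym equation. The pair $(G,\tau)$ of Theorem~\ref{thAll}
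then plays the role of the change of variables in the ARS conjecture, and
Theorem~\ref{thPDE} applies to $\widetilde A$.

\item The domain (\ref{eqHull}) is unbounded in every direction annihilated by
the $c_{ij}$. If all the $c_{ij}$ are multiples of the time, the solution is
meromorphic for all values of the other variables. This contains the continuation
theorem of \cite{Domrin}.
\end{enumerate}

\subsection{Continuation near one pole}

In this subsection $\D$ acts on variables $y\in\CC^N$ only, while $\zeta$ and a
further parameter $w$ are held fixed. The parameter $w$ ranges over a closed
polydisc $K$, which may be a point. ``Holomorphic on a closed set'' means
holomorphic near it. A function is \emph{flat} if it is $O(|\zeta|^m)$ for every
$m$, uniformly in the other variables. Finally,
$\dbar=\partial/\partial\bar\zeta$.

Let $a(y,w,\zeta)$ have the form (\ref{eqExponent}). Subtracting its value at a
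base point $y_0$, which does not change $\D a$, we assume $q_i(y_0,w,\zeta)=0$.
Put $q_{ij}=q_i-q_j$. For inactive pairs $q_{ij}$ is bounded, and for active pairs
\[
q_{ij}=\zeta^{-k_{ij}}\bigl(c_{ij}(y,w)+o(1)\bigr),\qquad c_{ij}(y_0,w)=0 .
\]

\begin{proposition}\label{propLocal}
Let $\gamma(s)$, $|s|\le1$, be a holomorphic curve with $\gamma(0)=y_0$, and let
$\delta=\pi/(2n^2)$. Assume that for each active pair there is a constant
$b_{ij}=-b_{ji}\ne0$ with
\begin{equation}
|\partial_sc_{ij}(\gamma(s),w)-b_{ij}|\le\tfrac12|b_{ij}|\sin\delta
\qquad(|s|\le1,\ w\in K).
\label{eqAlmostLinear}
\end{equation}
Let $B(s,w,\zeta)$ be holomorphic apart from a pole at $\zeta=0$. Assume that
\begin{equation}
\partial_sg=Bg-g\,\partial_s(a\circ\gamma)
\label{eqODE}
\end{equation}
has an invertible formal power series solution $g(s,w,\zeta)$, with coefficients
holomorphic for $|s|\le1$, $w\in K$. Let $\Delta\ni y_0$ be a relatively compact
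subdomain of the domain of $y$, such that
\begin{equation}
|c_{ij}|<|b_{ij}|/4\quad\text{on }\overline\Delta\times K
\quad\text{for all active pairs}.
\label{eqSmall}
\end{equation}

Then, on $\Delta\times\operatorname{int}K$, there exist an invertible holomorphic
matrix $\widetilde\Psi(y,w,\zeta)$, defined for $0<|\zeta|<\rho$ with some $\rho>0$,
and an invertible formal power series $\tilde g$ with holomorphic coefficients,
with the following properties. The form
$\widetilde A=\D\widetilde\Psi\,\widetilde\Psi^{-1}$ has at most a pole at $\zeta=0$, and
\begin{equation}
\D\tilde g=\widetilde A\tilde g-\tilde g\,\D a,\qquad
\widetilde\Psi|_{y_0}=1,\qquad \tilde g|_{y_0}=g|_{s=0}.
\label{eqLocalSolution}
\end{equation}
\end{proposition}

Note that the conditions on $\Delta$ involve neither $B$ nor $g$.

\begin{proof}
The radius $\rho$ will be decreased finitely many times. Along the curve we write
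$a(s)$ and $q_{ij}(s)$, and a prime denotes $\partial_s$.

\emph{Step 1: true solutions in narrow sectors.}
Fix a ray in the $\zeta$-plane and a branch of $\zeta^{1/r}$ on it. The equations
$\re(b_{ij}\zeta^{-k_{ij}}s)=0$ define fewer than $n^2/2$ real lines in the
$s$-plane. Modulo $\pi/2$, their directions leave a gap longer than
$\pi/n^2=2\delta$. Hence there is a square, inscribed in $|s|=9/10$, whose sides
make an angle greater than $\delta$ with all these lines. This remains true for
$\zeta$ in a narrow sector around the ray. The square contains the disc
$|s|\le1/2$.

For an active pair, let $s_{ij}$ be the vertex at which
$\re(b_{ij}\zeta^{-k_{ij}}s)$ is largest. On any segment of the square issuing from
$s_{ij}$, this linear function decreases at a rate at least
$|b_{ij}\zeta^{-k_{ij}}|\sin\delta$. By (\ref{eqAlmostLinear}), $\re q_{ij}(s)$
also decreases on these segments when $\zeta$ is small. For inactive pairs put
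$s_{ij}=0$.

By the Borel--Ritt theorem (Appendix B), there is a matrix $g^\flat$, holomorphic
in $s$, in $w$ and in the sector, with uniform asymptotic expansion $g$. Since $g$
solves (\ref{eqODE}), the matrix
\[
R=(g^\flat)^{-1}\bigl(Bg^\flat-g^\flat a'-(g^\flat)'\bigr)
\]
is flat on the square. Consider there the equation
\begin{equation}
f(s)=1+\sum_{i,j}\int_{s_{ij}}^{s}e^{q_{ij}(s)-q_{ij}(s')}\,
\Pi_iR(s')f(s')\Pi_j\,\D s',
\end{equation}
with integration along segments. The exponentials are bounded and the projectors
grow at most like a power of $1/|\zeta|$. So the integral operator has flat norm
on bounded holomorphic functions. The Neumann series gives a solution $f$,
holomorphic in all variables, with $f-1$ flat. It satisfies $f'=[a',f]+Rf$.
Therefore $g^\flat f$ solves (\ref{eqODE}) exactly and has the expansion $g$.

\emph{Step 2: scattering data.}
Cover the punctured disc by finitely many such sectors, with solutions $m_l$. Let
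$\chi_l(\arg\zeta)$ be a smooth partition of unity subordinate to them. For
$|s|\le1/2$ put $m=\sum_l\chi_lm_l$. This matrix solves the linear equation
(\ref{eqODE}) and has the expansion $g$, so it is invertible for small $\zeta$.
Moreover $\dbar m=\sum_l(\dbar\chi_l)m_l$ is flat. Indeed $\sum_l\dbar\chi_l=0$,
$\dbar\chi_l=O(1/|\zeta|)$, and the differences of the $m_l$ are flat on overlaps.

The coefficients of (\ref{eqODE}) are holomorphic in $\zeta\ne0$, so $\dbar m$ also
solves (\ref{eqODE}). Thus $(m^{-1}\dbar m)'=[a',m^{-1}\dbar m]$. With
$m_0=m|_{s=0}$ and $\mu_0=m_0^{-1}\dbar m_0$, this gives
$m^{-1}\dbar m=e^{a(s)}\mu_0e^{-a(s)}$. Consequently
\begin{equation}
e^{q_{ij}(s)}\,\Pi_i\mu_0\Pi_j\quad\text{is flat, uniformly for }|s|\le1/2 .
\label{eqDecay}
\end{equation}

\emph{Step 3: leaving the curve.}
We claim that
\begin{equation}
\mu(y,w,\zeta)=e^{a}\mu_0e^{-a}=\sum_{i,j}e^{q_{ij}(y,w,\zeta)}\,\Pi_i\mu_0\Pi_j
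\end{equation}
is flat on $\overline\Delta\times K$. The inactive terms are flat. For an active pair
and a given $\zeta$, choose $s$ with $|s|=1/2$ and $b_{ij}\zeta^{-k_{ij}}s>0$. By
(\ref{eqAlmostLinear}) and (\ref{eqSmall}), for small $\zeta$,
\[
\re q_{ij}(s)\ \ge\ |\zeta|^{-k_{ij}}\bigl(|b_{ij}|/4-o(1)\bigr)\ \ge\
\re q_{ij}(y,w,\zeta).
\]
The claim now follows from (\ref{eqDecay}).

\emph{Step 4: the inverse problem.}
Solve $\dbar h=h\mu$ in $|\zeta|<\rho$ by means of
\begin{equation}
h(\zeta)=1+\frac1\pi\iint_{|\eta|<\rho}\frac{h(\eta)\mu(\eta)}{\zeta-\eta}\,\D^2\eta .
\end{equation}
On bounded continuous functions the operator has norm at most $2\rho\sup|\mu|$.
For small $\rho$ we obtain a solution close to $1$ and holomorphic in $(y,w)$.
Since $h\mu$ is flat, the identity
\[
\frac1{\zeta-\eta}=-\sum_{l<L}\frac{\zeta^l}{\eta^{l+1}}
+\frac{\zeta^L}{\eta^L(\zeta-\eta)}
\]
shows that $h$ has a uniform asymptotic expansion in powers of $\zeta$, with
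holomorphic coefficients.

Let $h_0=h|_{y_0}$. Both $h_0$ and $m_0$ solve $\dbar f=f\mu_0$. So $m_0h_0^{-1}$ is
holomorphic in $\zeta\ne0$, and it is bounded together with its inverse. Replacing
$h$ by $m_0h_0^{-1}h$, we keep the equation $\dbar h=h\mu$ and the existence of an
expansion, and we arrange that $h|_{y_0}=m_0$. Let $\tilde g$ be the expansion of
this $h$, and put
\begin{equation}
\widetilde\Psi=h\,e^a\,m_0^{-1}.
\end{equation}
Then $\dbar\widetilde\Psi=h(\mu e^a-e^a\mu_0)m_0^{-1}=0$ for $\zeta\neq0$. The form
$\widetilde A=(\D h+h\,\D a)h^{-1}$ is therefore holomorphic for $\zeta\ne0$. By
Cauchy's inequalities in $y$, it grows at most like $\D a$, so it has at most a
pole. Taking expansions gives (\ref{eqLocalSolution}).
\end{proof}

The next lemma identifies the object just constructed with a given solution.

\begin{lemma}\label{lemUnique}
Let $(\Psi,g)$ and $(\widetilde\Psi,\tilde g)$ both have the properties in the
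conclusion of Proposition~\ref{propLocal}, on a connected neighbourhood of $y_0$,
with the same $a$ and with $g|_{y_0}=\tilde g|_{y_0}$. Then $\widetilde\Psi\Psi^{-1}$
is holomorphic and invertible at $\zeta=0$, and its Taylor series is
$\tilde gg^{-1}$.
\end{lemma}

\begin{proof}
Expand in powers of $y-y_0$. Since $A=\D\Psi\,\Psi^{-1}$ has a pole, each
coefficient of $\Psi$ is meromorphic at $\zeta=0$. As formal series in $y-y_0$ with
coefficients formal Laurent series in $\zeta$, we have
\[
\Psi=g\,e^a\,(g|_{y_0})^{-1},
\]
because both sides solve $\D\Psi=A\Psi$ and equal $1$ at $y_0$. Here $e^a$ makes
sense because $a|_{y_0}=0$. The same formula holds for $\widetilde\Psi$, so
$\widetilde\Psi\Psi^{-1}=\tilde gg^{-1}$ formally. Now each Laurent coefficient of
$\widetilde\Psi\Psi^{-1}$ in $\zeta$ is a holomorphic function of $y$. It has the same
Taylor series at $y_0$ as the corresponding coefficient of $\tilde gg^{-1}$, so
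the two are equal. In particular the negative powers are absent.
\end{proof}

\subsection{Proof of Theorem \ref{thPDE}}

We first choose $W$, without reference to any solution. We then build a vector
bundle on $W\times\PP$ from the data on $t=t_0$, and trivialize it.

\emph{Step 1: coordinates at the poles.}
Let $Z_k$ be invariant. By (N1), near its point over $x_*$ there are centred
coordinates $(y,w,\zeta)$ with $y_1=t$, in which the leaves are
$(w,\zeta)=\text{const}$. By (N2), there is a vector $e$ in $y$-space with
$\D t(e)=0$ and $\omega_{ij}(e)\neq0$ at the origin for all active pairs. Take
\[
y_0=(t_0,0,\dots,0),\qquad \gamma(s)=y_0+\epsilon se,\qquad
b_{ij}=\epsilon\,\omega_{ij}(e).
\]
Fix $\epsilon$ small, and then take polydiscs $\Delta$ and $K$ about the origin
which are small in terms of $\epsilon$. Conditions (\ref{eqAlmostLinear}) and
(\ref{eqSmall}) then hold whenever $y_0\in\Delta$. For $w\in K$ and small $\zeta$,
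the curve lies over $\Omega\cap\{t=t_0\}$.

Let $Z_k$ be transverse. By (N3), there are centred coordinates $(y,w,\zeta)$ with
$y_1=t$ in which the leaves are $w=\text{const}$. Substitute $\zeta e^\sigma$ for
$\zeta$, regard $\sigma$ as one more variable $y$, and hold the new $\zeta$ fixed.
Then $g_k(y,w,\zeta e^\sigma)e^{\sigma\Lambda_k}$ satisfies $\D g=Ag-g\,\D a_k$. If
$\kappa_{ij}\zeta^{-k_{ij}}$ was the leading term of $q_i-q_j$, it becomes
$\kappa_{ij}e^{-k_{ij}\sigma}\zeta^{-k_{ij}}$. Since $\kappa_{ij}\ne0$, we are in the
previous situation with $e=\partial_\sigma$. After applying
Proposition~\ref{propLocal} and Lemma~\ref{lemUnique} we shall set $\sigma=0$.

Choose a polydisc $W$, with $t$ among its coordinates, whose lift to each $Z_k$ is
relatively compact in the corresponding $\Delta\times\operatorname{int}K$.

\emph{Step 2: retractions.}
By (N1) and Step 1, near each point of $\{x_*\}\times\PP$ there is a holomorphic
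vector field $X$, tangent to the leaves and to the poles, with $Xt=1$. Near $Z_k$
we take $X=\partial/\partial y_1$. Cover $\PP$ by finitely many discs $B_\alpha$
whose closures carry such fields $X_\alpha$. We arrange that $B_k$ contains
$\lambda_k(x_*)$ for $k\le p$, and that no other closed disc contains this point.
If $W$ is small and $t_0\in t(W)$, following $X_\alpha$ until $t=t_0$ defines
holomorphic maps
\[
r_\alpha:W\times B_\alpha\longrightarrow(\Omega\cap\{t=t_0\})\times\PP .
\]
They move points by an amount which tends to zero with the size of $W$.

Over $x_*$, the closure of the union of the overlaps $B_\alpha\cap B_\beta$,
$\alpha\ne\beta$, is compact and free of poles. Cover it by finitely many foliated
polydiscs in $\Omega\times\PP$, free of poles and having $t$ among the coordinates
along the leaves. If $W$ is small enough, then for $P\in W\times(B_\alpha\cap
B_\beta)$ the points $r_\beta(P)$ and $r_\alpha(P)$ are joined by a short path lying
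in one leaf and in $\{t=t_0\}$. Moreover, any loop made of at most three such paths
lies in one of these polydiscs, so it is contractible within its leaf and within
$\{t=t_0\}$. This fixes $W$.

\emph{Step 3: the bundle.}
Now let a solution be given near $\Omega\cap\{t=t_0\}$. Let $T_{\alpha\beta}(P)$ be the
parallel transport of $\D\Psi=A\Psi$ from $r_\beta(P)$ to $r_\alpha(P)$ along a short
path. Since $\D A=A\wedge A$, this is a holomorphic cocycle.

At $Z_k$, let $\Psi_k$ solve $\D\Psi=A\Psi$ in the variables $y$, with
$\Psi_k|_{y_0}=1$. It is defined for $y\in\Delta$ with $t$ near $t_0$, and for small
$\zeta\ne0$. Let $(\widetilde\Psi_k,\tilde g_k)$ be given by
Proposition~\ref{propLocal}, applied to the restrictions of $A$ and $g_k$ to
$\gamma$. Define a holomorphic vector bundle $E$ on $W\times\PP$ as follows. Away
from the poles, a section is a family of vectors $f_\alpha$ with
$f_\alpha=T_{\alpha\beta}f_\beta$. It is holomorphic along $Z_k$ if
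\begin{equation}
\widetilde\Psi_k\,(\Psi_k\circ r_k)^{-1}f_k
\label{eqChart}
\end{equation}
is holomorphic there.

\emph{Step 4: the trivialization.}
Pick $x_0\in W$ with $t(x_0)=t_0$. Over a small neighbourhood of $x_0$, and away
from the poles, the given solution defines the transport $P_\alpha$ from
$r_\alpha(P)$ to $P$ along $X_\alpha$. We have $P_\beta=P_\alpha T_{\alpha\beta}$, so the
columns of the matrices $P_\alpha^{-1}$ form a frame of $E$ away from the poles.
Since $P_k=\Psi_k(\Psi_k\circ r_k)^{-1}$, the matrix of this frame in the chart
(\ref{eqChart}) is $\widetilde\Psi_k\Psi_k^{-1}$. By Lemma~\ref{lemUnique}, it is
holomorphic and invertible on $Z_k$, with Taylor series $\tilde g_kg_k^{-1}$. Hence
$E$ is trivial over a neighbourhood of $x_0$. As $g_{1,0}=1$, the value of our frame
on $Z_1$ is $\tilde g_{1,0}$.

Now $\tilde g_{1,0}$ is a frame of $E$ along $Z_1$ over the whole of $W$. By the
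Birkhoff--Malgrange theorem (Appendix B), it extends uniquely to a frame of $E$
outside $\Theta\times\PP$, meromorphic along $\Theta\times\PP$, where $\Theta\subset W$
is a hypersurface or is empty. By uniqueness, this frame continues the previous
one. If $F_k$ is its matrix in the chart (\ref{eqChart}), the formulas
\[
g_k=F_k^{-1}\tilde g_k,\qquad
A=\D P_\alpha\,P_\alpha^{-1}+P_\alpha\,(r_\alpha^*A)\,P_\alpha^{-1}
\]
continue the $g_{k,l}$ and $A$ meromorphically over $W$. The bounds on the orders of
the poles of $A$ along the $Z_k$, and the equations (\ref{eqSolution}), persist by
the identity theorem.

For the last assertion, shrink $\Omega$ to a polydisc, take $t_0\ne0$, and apply the
result to the given branch near $t=t_0$. \qed

\subsection{Proof of Theorem \ref{thARS}}

The points at which the level sets of $\xi$ are characteristic form an analytic
subset of $M$; for (N1) this follows from the proper mapping theorem. By
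hypothesis this subset is not all of $M$. It cannot then contain level sets
accumulating at a point of $M$. So $\Sigma_0$ has no accumulation point in $\Sigma$.

Suppose that $\varphi$ has been continued meromorphically along a path up to, but
not including, its endpoint $\xi_*\notin\Sigma_0$. Choose a noncharacteristic point
$x_*$ with $\xi(x_*)=\xi_*$. Let $t$ be a local coordinate on $\Sigma$ centred at
$\xi_*$, regarded as a function on $M$. Let $\Omega$ be a polydisc about $x_*$ which
has $t$ as a coordinate and in which the level sets are noncharacteristic. Take $W$
from Theorem~\ref{thPDE}.

The tail of the path lies in the disc $t(W)$. Close to a point of this tail,
choose $t_0$ at which $\varphi$ is holomorphic with values in $Y$. Then
(\ref{eqReduction}) is a solution of the PDE holomorphic near \emph{all} of
$\Omega\cap\{t=t_0\}$. By Theorem~\ref{thPDE}, the corresponding $g_{k,l}$, and hence
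$v$, continue meromorphically to $W$. Restricting $F(x,\cdot)^{-1}(v(x))$ to a
generic disc parallel to the $t$-axis continues $\varphi$ meromorphically to $t(W)$.
This disc contains $\xi_*$, so the continuation cannot stop there. \qed

\subsection{Proof of Theorem \ref{thAll}}

By Appendix A, near a generic point $x_0$ and after a gauge transformation $G$, the
form $A$ is a holomorphic solution of an isospectral structure, which may depend
on $A$. Its $q_i$ are polynomials in $\zeta^{-1/r}$ whose coefficients vanish at
$x_0$. We may also assume that no $\omega_{ij}$ vanishes at $x_0$. Let
$\tau_1,\dots,\tau_N$ be a basis of the space of functions spanned by all these
coefficients. Then $a_k=\sum_l\tau_l(x)\,a_{k,l}(\zeta)$. Regarding the $\tau_l$ as
independent variables defines an isospectral structure on $\CC^N$, with the same
active pairs and the same orders $k_{ij}$. In the case of the last sentence of the
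theorem, we start here with $\tau=x-x_0$.

Take a small straight disc centred at $x_0$, in a direction annihilated by no
$\omega_{ij}$. Its image $\gamma$ under $\tau$ satisfies (\ref{eqAlmostLinear}), and the
restrictions of $A$ and $g_k$ to the disc satisfy (\ref{eqODE}). Let
$\varepsilon=\min|b_{ij}|/4$, or any positive number if no pair is active. Let
$\Delta\ni0$ be a relatively compact convex subdomain of (\ref{eqHull}).
Proposition~\ref{propLocal} gives $(\widetilde\Psi_k,\tilde g_k)$ on $\Delta$.

Let $E$ be the bundle on $\Delta\times\PP$ whose sections are the vectors $f$,
holomorphic away from the poles, for which each $\widetilde\Psi_kf$ is holomorphic at
$\lambda_k$. It is trivial over $\tau=0$. Let $\Phi$ be its meromorphic frame with
$\widetilde\Psi_1\Phi=\tilde g_{1,0}$ at $\lambda_1$. Then
\[
\widetilde A=-\Phi^{-1}\D\Phi\qquad\text{and the series}\qquad
(\widetilde\Psi_k\Phi)^{-1}\tilde g_k
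\]
form a meromorphic solution on $\Delta$, by (\ref{eqLocalSolution}). By
Lemma~\ref{lemUnique}, different choices of $\Delta$ give the same bundle and the same
frame near $0$. So the solution is defined on all of (\ref{eqHull}).

Finally, let $\Psi$ solve $\D\Psi=A\Psi$ with $\Psi(x_0)=1$. Apply
Lemma~\ref{lemUnique} in the variables $x$. It shows that $\Psi^{-1}$ is a frame of
$\tau^*E$ with the same value at $\lambda_1$ as $\Phi\circ\tau$. Hence
$\Psi^{-1}=\Phi\circ\tau$ and $A=\tau^*\widetilde A$. \qed

\section{Application to the Gauss--Codazzi equations}
\label{secGC}

\subsection{Isothermic surfaces}

Let $Q=\barQ$, with $c$ arbitrary. Put $\theta=u/2$ and
\[
\mathbf k_1=(He^\theta+2Qe^{-\theta},\ ice^\theta),\qquad
\mathbf k_2=(He^\theta-2Qe^{-\theta},\ ice^\theta).
\]
With the bilinear scalar product of $\CC^2$, the system (\ref{eqGC}) reads
\begin{equation}
\theta_{xx}+\theta_{yy}+\mathbf k_1\cdot\mathbf k_2=0,\qquad
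\partial_y\mathbf k_1=\theta_y\mathbf k_2,\qquad
\partial_x\mathbf k_2=\theta_x\mathbf k_1 .
\end{equation}
These are the compatibility conditions of the linear system of the Darboux
transformation (compare \cite{CGS}), for $f_1,f_2,h_1,h_2\in\CC$ and $\nu\in\CC^2$:
\begin{equation}
\begin{aligned}
\D f_1&=(\lambda h_1-\theta_yf_2+\mathbf k_1\cdot\nu)\,\D x+\theta_xf_2\,\D y,&\qquad
\D h_1&=h_2\,\D\theta+\lambda f_1\,\D x,\\
\D f_2&=\theta_yf_1\,\D x+(\lambda h_2-\theta_xf_1+\mathbf k_2\cdot\nu)\,\D y,&
\D h_2&=h_1\,\D\theta-\lambda f_2\,\D y,\\
\D\nu&=-\mathbf k_1f_1\,\D x-\mathbf k_2f_2\,\D y .
\end{aligned}
\label{eqDarboux}
\end{equation}
The part proportional to $\lambda$ is $\D a_1$, where $a_1$ has constant projectors
and eigenvalues $\pm\lambda x$, $\pm i\lambda y$, $0$, $0$. We take the isospectral
structure with poles $\lambda_1=\infty$ and $\lambda_2=0$, and with $a_2=0$.

Let us check that the formal series exist wherever $(e^u,H,Q)\in\CC^*\times\CC^2$ is
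holomorphic on a simply connected domain. Choose a constant direction in which the
five distinct eigenvalues of $\D a_1$ remain distinct. A formal gauge
$1+O(1/\lambda)$, whose coefficients are found recursively as differential
polynomials, makes the component of $A$ in this direction block diagonal. Flatness
then forces the other component to be block diagonal, as one sees from the leading
coefficient of an off-diagonal block. The $\lambda$-independent part of
(\ref{eqDarboux}) has no diagonal blocks, so the new form is $\D a_1+B$ with
$B=O(1/\lambda)$. The form $B$ commutes with $a_1$ and satisfies $\D B=B\wedge B$.
Integrating it term by term gives $g_1=1+O(1/\lambda)$.

For $g_2$ we take the Taylor series at $\lambda=0$ of a fundamental solution, one
column of which reduces at $\lambda=0$ to the solution $f_1=f_2=0$, $\nu=0$,
$h_1=h_2=e^\theta$. Thus $e^\theta$ is an entry of $g_{2,0}$. The components of
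$\mathbf k_1$ and $\mathbf k_2$ are entries of $A$, and they determine $H$ and $Q$. So
the isothermic system is a Lax equation. The forms $\omega_{ij}$ are multiples of
$\D x$, $\D y$ and $\D x\pm i\,\D y$.

\begin{corollary}
For the isothermic Gauss--Codazzi equations in any space form, every reduction
whose level curves are not all lines of curvature or null lines has the
Painlev\'e property. Its fixed singularities lie among the level curves which are
such lines.
\end{corollary}

The reduction of \cite{CG} is
\[
e^u=z^{2g}v(\eta),\qquad H=z^{-1-g}h(\eta),\qquad Q=z^{g-1}q(\eta),\qquad
\eta=z/\barz,
\]
with a constant $g$ such that $(1+g)c=0$. The line $z=\eta\barz$ is null for
$\eta=0,\infty$ and is a line of curvature for $\eta=\pm1$. The independent variable
of P6 in \cite{CG} is $X=1/(1-\eta^2)$, and these values give $X=1,0,\infty$. The
corollary also shows that $v$, $h$ and $q$ themselves, which involve quadratures of
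the P6 function, have no movable singularities other than poles.

\subsection{Surfaces with harmonic inverse mean curvature}

Let $c=0$ and $H=1/(z+\barz)$, which is the generic form of the constraint after a
conformal change of coordinates. The surface need not be isothermic. In
(\ref{eqUV}), replace $H$ by
\[
H+\frac1{\lambda-z}\ \text{ in }U,\qquad H-\frac1{\lambda+\barz}\ \text{ in }V .
\]
The product of these two expressions is $H^2$. The first has the same
$\barz$-derivative as $H$, and the second has the same $z$-derivative. Hence the
compatibility conditions are unchanged. This is a form of the Lax pair of
\cite{B1994}.

The poles $\lambda=z$ and $\lambda=-\barz$ are transverse, and they are disjoint on
$M=\{z+\barz\ne0\}$. Take $a_1=a_2=0$, $\Lambda_1=-E_{21}/2$ and $\Lambda_2=E_{12}/2$,
where $E_{ij}$ are the matrix units. The characteristics are the null lines.
Near a noncharacteristic disc, solve $\partial_\barz\phi_1=\barQ e^{-u}$ and
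$\partial_z\phi_2=-Qe^{-u}$, and put
\[
D=\diag(e^{-u/4},e^{u/4}),\qquad
g_{1,0}=D(1+\phi_1E_{21}),\qquad g_{2,0}=D^{-1}(1+\phi_2E_{12}).
\]
Each $g_{k,0}$ conjugates the residue at $Z_k$ to $\Lambda_k$ and solves the linear
system along $Z_k$. Since $\Lambda_k$ is nilpotent, the equation in the direction of
$\zeta$ determines the remaining coefficients of $g_k$. By flatness, the error
$\mathcal E$ in the other equation, multiplied on the left by $g_k^{-1}$, satisfies
$\zeta\partial_\zeta\mathcal E=[\Lambda_k,\mathcal E]$. It vanishes at $\zeta=0$, so it is
zero.

After the gauge transformation making $g_{1,0}=1$, the $(1,1)$, $(1,2)$ and $(2,1)$
entries of $g_{2,0}$ are $e^{u/2}$, $\phi_2e^{u/2}$ and $-\phi_1e^{u/2}$. They determine
$e^u$, $Q$ and $\barQ$, so this system is also a Lax equation.

\begin{corollary}
For the Gauss--Codazzi equations with $c=0$ and $H=1/(z+\barz)$, every reduction
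whose level curves are not all null lines has the Painlev\'e property.
\end{corollary}

Table~\ref{tableLax} places the two systems beside some familiar Lax structures.

\begin{table}[ht]
\caption{Some Lax structures. The last column gives the source of the continuation
theorem for each.}
\label{tableLax}
\begin{center}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Equation & Poles & $q_i$ & Characteristics & Ref.\\ \hline\hline
AKNS flows, $m\ge2$ & invariant & $\pm(\lambda x+\lambda^mt)$ & $t$ constant
 & \cite{Domrin}\\ \hline
sinh-Gordon & invariant & $\pm\lambda^{1/2}z$;\ \ $\pm\lambda^{-1/2}\barz$
 & $z$ or $\barz$ constant & \cite{Krichever,DPW}\\ \hline
self-dual Yang--Mills & invariant & $0$ & null hypersurfaces & \cite{Ward}\\ \hline
Schlesinger & transverse & $0$ & none & \cite{Miwa,Malgrange}\\ \hline\hline
isothermic & invariant & $\pm\lambda x,\ \pm i\lambda y,\ 0$
 & $x$, $y$, $z$ or $\barz$ constant & Theorem \ref{thPDE}\\ \hline
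$1/H$ harmonic & transverse & $0$ & $z$ or $\barz$ constant
 & Theorem \ref{thPDE}\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}

For a Lax equation, the size of the domain of meromorphy around noncharacteristic
Cauchy data is bounded below in terms of the Lax structure and the extent of the
data alone. This gives the Painlev\'e property of the PDE and of all its
noncharacteristic reductions, and it locates the fixed singularities of a
reduction before the reduced ODEs are written down. When the exponents depend on
the solution and the spectral parameter is constant, the solution is locally a
pullback of one with prescribed exponents, up to a rational gauge transformation.

We have not treated Lax operators which contain further derivatives in place of a
spectral parameter, such as those of the Kadomtsev--Petviashvili equation, nor
ramified exponents at transverse poles. The converse question, whether the
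Painlev\'e property implies the existence of a Lax pair, is also not addressed.

\section*{Appendix A. Formal solutions of an arbitrary Lax pair}
\addcontentsline{toc}{section}{Appendix A. Formal solutions of an arbitrary Lax pair}

Let $A$ be as in Theorem~\ref{thAll}, and let $\zeta$ be a local parameter at one of
its poles. We work with formal Laurent series in $\zeta^{1/r}$ whose coefficients are
holomorphic in $x$. We allow ourselves, finitely many times, to increase $r$ and to
pass to a smaller open set, so that nonzero series can be inverted. This can be done
inside any given open set. The conclusion therefore holds near every point of a
dense open set.

\emph{One variable.}
The system $\partial\Psi=A_1\Psi$, with $\partial=\partial/\partial x_1$, has a fundamental
solution $\hat m\,e^{\mathcal Q}$, where $\hat m$ is an invertible formal series and
$\mathcal Q$ is diagonal and polynomial in $\zeta^{-1/r}$ without constant term. This is
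Turrittin's theorem \cite{Turrittin}. We recall the argument, to show that the other
variables may be present as parameters.

By the cyclic vector lemma, the system is equivalent to a scalar equation $Lf=0$.
Let $L_0$ be the coefficient of the lowest power of $\zeta$ in $L$. If $L_0$ has
positive order, a nonzero formal solution is obtained term by term.

Otherwise, give $\partial$ the weight of $\zeta^{-k}$. Take the least $k>0$ for which
the leading part of $L$ is a nonconstant polynomial $\chi(\zeta^k\partial)$, and let
$\kappa(x)$ be a root of $\chi$. Extracting the factor
$\exp(\zeta^{-k}\int\kappa\,\D x_1)$ from $f$ replaces $\chi(T)$ by $\chi(T+\kappa)$. Then
either the new $L_0$ has positive order, or the next $k$ is smaller and the next
$\chi$ has degree at most the multiplicity of $\kappa$. If the degree does not drop,
then $\chi$ is a multiple of a power of $T-\kappa$, with $\kappa\ne0$. In that case $rk$
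is an integer and $r$ need not be increased. So the process ends.

Having one solution, we reduce the rank and use variation of constants. This only
requires solving equations $\partial f+(\partial q)f=f_0$. They are solved by iteration
if $\partial q\ne0$, and by integration if $\partial q=0$. We choose $\mathcal Q$ to vanish
on a hyperplane $x_1=\text{const}$.

\emph{Several variables.}
After the gauge transformation $\hat m$, write $A=\D\mathcal Q+B$, so that $B_1=0$.
Flatness gives $\partial B_j=[\partial\mathcal Q,B_j]$. Comparing leading terms, the entries
of $B_j$ joining different eigenvalues of $\mathcal Q$ vanish, and the others do not
depend on $x_1$. Each diagonal block of $B$ is thus a flat connection in fewer
variables. By induction, $\D\Psi=A\Psi$ has a formal fundamental solution
$\hat m\,e^{\mathcal Q}$. We normalize it by $\mathcal Q(x_0)=0$.

\emph{Removal of the roots of $\zeta$.}
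Let a star denote the substitution $\zeta^{1/r}\mapsto e^{2\pi i/r}\zeta^{1/r}$. The
matrix $C=\hat m^{-1}\hat m^*$ satisfies $\D C=\D\mathcal Q\,C-C\,\D\mathcal Q^*$. Comparing
leading terms again shows that $C$ is independent of $x$ and that
$\mathcal QC=C\mathcal Q^*$. Hence
\[
g=\hat m\,\hat m(x_0)^{-1},\qquad
a=\hat m(x_0)\,\mathcal Q\,\hat m(x_0)^{-1}=\sum_iq_i\Pi_i
\]
contain only integer powers of $\zeta$. They satisfy $\D g=Ag-g\,\D a$ and $g(x_0)=1$.

\emph{Convergence of the projectors.}
The values of $a$ generate a commutative semisimple algebra over $\CC((\zeta))$. By
Puiseux's theorem it is a product of fields $\CC((\zeta^{1/r_j}))$, and the module
$\CC((\zeta))^n$ is a direct sum of copies of these fields. In the bases
$\zeta^{l/r_j}$, the spectral projectors are Laurent polynomials in a root of $\zeta$.
So there is $h\in\GL_n(\CC((\zeta)))$ for which all the $h^{-1}\Pi_ih$ converge. Write
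$h=h_+h_0$, where $h_0$ is a truncation of $h$ so long that $h_+=1+O(\zeta)$. Replace
$g$ by $gh_+$ and $a$ by $h_+^{-1}ah_+$. Now $a$ has the form (\ref{eqExponent}), and
$g(x_0)=1+O(\zeta)$.

\emph{The gauge transformation.}
Do this at every pole. The series $g_k$ may still contain negative powers of
$\zeta$. Let $g_k^\circ$ be a truncation with $(g_k^\circ)^{-1}g_k=1+O(\zeta)$. Consider
the bundle whose sections are the vectors $f$, holomorphic away from the poles, for
which each $(g_k^\circ)^{-1}f$ is holomorphic at $\lambda_k$. It is trivial over $x_0$.
By Appendix B it has, near $x_0$, a frame $G(x,\lambda)$ with
$(g_1^\circ)^{-1}G=1$ at $\lambda_1$. This matrix is rational in $\lambda$. The form
$G^{-1}AG-G^{-1}\D G$ and the series $G^{-1}g_k$ satisfy (\ref{eqSolution}).

\section*{Appendix B. Two classical theorems}
\addcontentsline{toc}{section}{Appendix B. Two classical theorems}

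\emph{Borel--Ritt theorem} \cite[\S9]{Wasow}.
Let a formal power series in $\zeta$ have coefficients which are bounded holomorphic
functions of some parameters. In any sector there is a function, holomorphic in
$\zeta$ and in the parameters, which has this series as its asymptotic expansion,
uniformly in the parameters.

\medskip\noindent
\emph{Birkhoff--Malgrange theorem} \cite{Malgrange}, \cite[\S I.5]{Sabbah}.
Let $E$ be a holomorphic vector bundle on $W\times\PP$, with $W$ a connected complex
manifold. Assume that $E$ is trivial on one line $\{x_0\}\times\PP$. Then the set
$\Theta$ of points $x$ for which $E$ is nontrivial on $\{x\}\times\PP$ is empty or is an
analytic hypersurface. A holomorphic frame of $E$ along a graph $\lambda=\lambda_1(x)$
extends uniquely to a frame over $(W\setminus\Theta)\times\PP$, and this frame is
meromorphic along $\Theta\times\PP$. (The theorem is usually stated for constant
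$\lambda_1$. Locally, a homography depending on $x$ reduces to that case.)

\end{document}
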